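# A short proof of the modem illumination theorem for monotone polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $k$-modem sees through $k$ walls. Aichholzer, Fabila-Monroy, Flores-Peñaloza, Hackl, Urrutia and Vogtenhuber proved that $\lceil (n-2)/(2k+3)\rceil$ such modems are always sufficient, and sometimes necessary, to illuminate a monotone $n$-gon. We give a short, self-contained proof, in which the hardest case of the original argument becomes the pigeonhole principle on three vertices. We also give a short proof of their tight bounds for monotone orthogonal polygons.

## 1. Introduction

A *polygon* is the closed region bounded by a simple closed polygonal curve. It is *monotone* if every vertical line meets it in a connected set. We call its upper and lower boundary chains the *ceiling* and the *floor*.

A segment or ray *crosses* an edge if they meet transversally at a point interior to both. A *$k$-modem* at $q\in P$ *lights* $p\in P$ if the segment $qp$ crosses at most $k$ edges of $P$. As in [1], a modem may lie on the boundary, and the edges containing it do not obstruct it.

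The main theorem of [1] is the following.

**Theorem 1.** *Let $k\ge0$ and $n\ge3$. Every monotone $n$-gon can be lit by $\left\lceil \frac{n-2}{2k+3}\right\rceil$ $k$-modems, and some monotone $n$-gon needs that many.*

The same paper proves an orthogonal counterpart.

**Theorem 2.** *Let $n\ge4$ be even. For monotone orthogonal $n$-gons, the corresponding tight bound is $\left\lceil \frac{n-2}{2k+4}\right\rceil$ if $k$ is even or $k=1$, and $\left\lceil \frac{n-2}{2k+6}\right\rceil$ if $k\ge3$ is odd.*

**Previous work.** For $k=0$, Theorem 1 is the monotone case of Chvátal's art gallery theorem [4], which has a short proof by Fisk [6]. The preliminary version [2] of [1] gave the upper bound $\lceil n/(2k)\rceil$. It also introduced a splitting lemma, reused in [1] and by Cannon et al. [3]. For arbitrary simple polygons, Duque and Hidalgo-Toscano [5] proved an $O(n/k)$ bound. I know of no proof of Theorems 1 and 2 for general $k$ other than the one in [1].

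**What is new.** The contribution is the simpler proofs. No result of [1] is assumed.

The core of Theorem 1 is that one modem lights a monotone $(2k+5)$-gon. In [1] this takes five lemmas, which test six candidate positions against separate conditions for the left and right halves. Here it takes one lemma.

- For odd $k$, the harder case in [1], there is a direct rule. Two of the three middle vertices bend the same way, and the modem goes on the vertical line through the third. Convexity and parity verify the rule without case analysis.
- For even $k$, the failure of the middle vertex by itself forces a second position to work. That position occurs in [1], but the intermediate candidate and the lemma comparing candidates are not needed.

For Theorem 2, one count of vertical edges gives all the upper bounds. It replaces the extremal-edge lemmas and the five-case analysis of "stair end polygons" in [1].

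**What is borrowed.** Counting crossings along rays, using their parity, and the way of cutting the polygon in §3.2 come from [1, 2]. The lower bounds follow the patterns of [1]: spikes, corridors, and two witnesses per period when $k=1$. We give coordinates and verify them without reference to figures.

## 2. Two routine reductions

A crossing survives small movements of the segment and the edge. This has two consequences.

**Generic segments.** Call a segment or ray from $q$ *generic* if it is neither horizontal nor vertical and its line contains no vertex other than $q$. The set lit by $q$ is closed, so in upper bounds it suffices to check generic segments ending at interior points. A generic segment or ray *starts inside* or *starts outside*, according to where its points just after $q$ lie.

**General position.** Suppose polygons converge to $P$ vertex by vertex, and each is lit by $t$ modems. Along a subsequence the modems converge to points of $P$. These light $P$, since an unlit interior point would also be unlit in the nearby polygons. So we may perturb $P$ when proving upper bounds. For the same reason, lower-bound examples survive small perturbations.

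## 3. Proof of Theorem 1

Call a vertex *inner* if it is neither leftmost nor rightmost. In §3.1 and §3.2, vertices of angle $\pi$ are allowed.

### 3.1 One modem

**Lemma 3.** *Let $Q$ be a monotone $(2k+5)$-gon whose vertices have distinct $x$-coordinates. Let $u,v,w$ be its three middle vertices, from left to right. Then $Q$ is lit by one $k$-modem $q$ with $x(u)\le x(q)\le x(w)$.*

*Proof.* All rays below are generic. It suffices to find a boundary point $q$ in this range from which every ray crosses at most $k+1$ edges, because a ray through an interior point crosses another edge after that point. We use two facts.

- **Parity.** A ray crosses an odd number of edges if it starts inside, and an even number if it starts outside.
- **Count.** If $r$ inner vertices lie strictly to the right of $q$, then $r+2$ edges extend to the right of $q$. One of them contains $q$, so only $r+1$ are available to a rightward ray. The same holds on the left.

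There are $k$ inner vertices to the left of $u$, and $k$ to the right of $w$.

**Odd $k$.** Regard the ceiling and the floor as graphs of functions. Call an inner vertex a *cup* if the slope of its chain does not decrease there, and a *cap* otherwise. Two of $u,v,w$ have the same type. After reflecting in the $x$-axis if necessary, two of them are cups. *Let $q$ be the point of the ceiling on the vertical line through the third.*

By symmetry, consider a rightward ray from $q$. Exactly $k$ edges begin strictly to the right of $w$. The rest of the boundary to the right of $q$ consists of a ceiling arc starting at $q$ and a floor arc starting below $q$. These arcs bend only at cups, so both are graphs of convex functions.

Hence the ray crosses the floor arc at most once. It crosses the ceiling arc at most once, and only if it starts outside. So it crosses at most $k+2$ edges, with equality only if it starts outside. Since $k+2$ is odd, parity excludes equality.

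**Even $k$.** After a reflection and a shear preserving vertical lines, $v$ lies on the ceiling and the floor edge $f$ below it lies on the $x$-axis. Let $e'$ and $e$ be the edges to the left and right of $v$.

Take $q=v$, unless some ray from $v$, say a rightward one, crosses all $k+2$ available edges. Such a ray crosses $f$, and by parity it starts outside, that is, above $e$. So the line of $e$ meets $f$ to the right of $v$. Thus $e$ slopes downward and lies above the $x$-axis. *In this case let $q$ be the point of $f$ with $x(q)=x(u)$.*

A leftward ray from $q$ has only $k+1$ edges available. A rightward ray has $k+3$, including $e'$ and $e$. It starts below the lines of both $e'$ and $e$, so it can cross $e'$ only by passing above $v$, and $e$ only by passing below $v$. Hence it crosses at most $k+2$ edges, with equality only if it crosses $e'$ or $e$. But then it points upward from $f$, so it starts inside. Since $k+2$ is even, parity excludes equality. ∎

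### 3.2 The upper bound

Perturb $P$ so that its vertices have distinct $x$-coordinates and no ceiling edge is parallel to a floor edge. Put $t=\lceil (n-2)/(2k+3)\rceil$. Subdivide edges until there are $t(2k+3)$ inner vertices, still with distinct $x$-coordinates. Group them from left to right into $t$ blocks of $2k+3$.

The part of $P$ between two consecutive blocks is a trapezoid with two vertical sides. Cut $P$ along the shorter vertical side of each such trapezoid. This gives $t$ pieces, one for each block. Close each cut end of each piece with a triangle, as follows.

- If the piece contains the trapezoid, prolong the top and bottom of the trapezoid beyond the cut until they meet.
- Otherwise, one endpoint of the cut is a vertex $z$ of the piece's own block. Prolong the edge at the other endpoint slightly, and join its new end to $z$.

Each piece becomes a monotone $(2k+5)$-gon whose inner vertices are its block. Lemma 3 lights this polygon from a point of the piece. Segments from that point to the piece stay in the piece's vertical slab, where the new polygon coincides with $P$. So the point also lights the piece in $P$, and $t$ modems suffice. ∎

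### 3.3 The lower bound

Put $m=2k+3$. Let $h_i=m+1$ if the distance from $i$ to the nearest multiple of $m$ is even, and $h_i=1$ otherwise. Take the monotone $n$-gon with vertices
$$(-1,0),\ (0,h_0),\ (1,h_1),\ \dots,\ (n-3,h_{n-3}),\ (n-2,0).$$

Let $c$ be one of the $\lceil (n-2)/m\rceil$ multiples of $m$ in $[0,n-3]$, and let $p=(c,m+\frac12)$. Suppose a modem $q$ has $|x(q)-c|\ge m/2$. The first $k+1$ horizontal units of the segment from $p$ to $q$ make up a fraction at most $(2k+2)/m=1-1/m$ of it. Along them, its height is therefore strictly between $1$ and $m+1$. Over the same interval the ceiling consists of $k+1$ edges, each joining heights $1$ and $m+1$. The segment crosses them all, so $q$ does not light $p$.

Hence each of the disjoint strips $|x-c|<m/2$ must contain a modem. This completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

We may assume that the vertical edges lie on distinct lines. These lines cut $P$ into $N=(n-2)/2$ rectangles, called *columns*. The bound to be proved is $\lceil N/b\rceil$, where $b=k+2$ if $k$ is even or $k=1$, and $b=k+3$ otherwise.

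The vertical edge between two consecutive columns is a *step*. It is *rising* or *falling* according as its chain, read from left to right, goes up or down there.

### 4.1 The upper bounds

**Lemma 4.** *Suppose a generic segment from $q\in P$ to an interior point goes right and up, and crosses $r$ rising steps. Then it crosses at most $2r$ edges if it starts inside, at most $2r-1$ if it starts above the ceiling, and at most $2r+1$ if it starts below the floor.*

*Proof.* Consider the maximal parts of the segment outside $P$. Each accounts for two crossings, or for one if it begins at $q$. A part above the ceiling can end only by crossing a rising step. A part below the floor can begin only at $q$ or by crossing a rising step. ∎

For segments going right and down, exchange "rising" with "falling", and "above the ceiling" with "below the floor". Leftward segments are symmetric. In particular, a generic segment that crosses $r$ steps in all crosses at most $2r+1$ edges, and at most $2r$ if it starts inside.

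Split columns by dummy falling ceiling steps of height zero until $b$ divides $N$. It remains to light a block of $b$ consecutive columns with one modem placed in the block.

**Even $k$.** The block has $k+1$ steps between its columns. Place the modem in the interior of $P$, on the line of the middle step. Every generic segment starts inside and crosses at most $k/2$ steps, hence at most $k$ edges.

**Odd $k=2j-1\ge3$.** The block has steps $s_{-j},\dots,s_j$, from left to right. After reflections, $s_0$ is a falling ceiling step. Consider the column between $s_{-1}$ and $s_0$. Place the modem at its top left corner if $s_1,\dots,s_j$ all rise, and at its bottom left corner otherwise.

Leftward segments cross at most $j-1$ steps, hence at most $k$ edges. For rightward segments, Lemma 4 gives the following bounds, none exceeding $k$.

| Corner | Direction | Starts | $r$ at most | Edges crossed at most |
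|---|---|---|---|---|
| top | up | above the ceiling | $j$ | $2j-1$ |
| top | down | inside | $1$ | $2$ |
| bottom | up | inside | $j-1$ | $2j-2$ |
| bottom | down | below the floor | $j$ (it passes below $s_0$) | $2j-1$ |

**$k=1$.** The block has three columns. Reflect in the $x$-axis if necessary so that its right step falls, and use the bottom left corner of the middle column. Leftward segments cross no step, hence at most one edge. For rightward segments, the last two rows of the table hold with $j=1$. ∎

### 4.2 The lower bound for $k\ne1$

A $(k+1)$-modem lights everything that a $k$-modem does, so the bound for odd $k\ge3$ follows from the bound for $k+1$. Let $k$ be even.

Take the staircase path $(0,0),(1,0),(1,1),(2,1),\dots$ with $N$ unit edges. Let $P$ be its Minkowski sum with $[-\delta/2,\delta/2]^2$, where $\delta=1/(5b)$. This is a monotone orthogonal $n$-gon.

Use the coordinates $s=x+y$ and $d=x-y-\frac12$. The path becomes a zigzag with vertices at $s=0,1,\dots,N$, and with $d$ alternating between $-\frac12$ and $\frac12$. For $0\le s\le N$, the polygon is the band within $d$-distance $\delta$ of the zigzag. All of $P$ satisfies $-\delta\le s\le N+\delta$ and $|d|\le\frac12+\delta$.

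Let $c$ be one of the $\lceil N/b\rceil$ multiples of $b$ in $[0,N-1]$. Suppose the strip $|s-c-\frac12|<b/2$ contains no modem. Choose $p$ with $s=c+\frac12$ and $|d|<\delta$ so that the segments from all modems to $p$ are generic.

The segment from $p$ to any modem reaches $k/2+1$ consecutive integer values of $s$ within a fraction $1-1/b$ of its length. At each of these,
$$|d|\le\delta+\tfrac12\left(1-\tfrac1b\right)<\tfrac12-\delta .$$
So at these values it is outside the band, on alternating sides. It therefore crosses at least $1+2(k/2)=k+1$ edges, and $p$ is unlit. Thus each of these disjoint strips must contain a modem. ∎

### 4.3 The lower bound for $k=1$

Put $t=\lceil N/3\rceil$, $H=3t+4$ and $L=4H$. Let $P$ be the union, for $1\le i\le t$, of the columns
$$
\begin{aligned}
A_i&=[(i-1)L,\ iL-2]\times[3i,\ 3i+1],\\
B_i&=[iL-2,\ iL-1]\times[3i,\ H],\\
C_i&=[iL-1,\ iL]\times[3i+3,\ H],
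\end{aligned}
$$
omitting $3t-N$ of the two end columns $A_1,C_t$.

For $i<t$, let $F_i$ be the floor edge under $C_i$, $A_{i+1}$ and $B_{i+1}$. Let $W_i$ be the union of the three edges around the notch above $A_{i+1}$. A segment between points of $P$ cannot leave a notch through its open top. Therefore:

$(*)$ A generic segment from a modem $q\notin W_i$ to an interior point crosses $W_i$ twice or not at all.

Cut $P$ into *zones* $1,\dots,t$ along the lines $x=iL$ for $1\le i<t$. Points of the line $x=iL$ go to zone $i$, except that all of $W_i$ goes to zone $i+1$.

Fix a finite set of modems lighting $P$. Choose an interior point $p_i\in B_i$ sufficiently close to $(iL-1,\,3i+2)$. For $i<t$, also choose an interior point $p_i'\in C_i$ sufficiently close to $(iL,\,H-1)$. Make all segments from the modems to these points generic.

1. *A modem in a zone before $i$ lights neither $p_i$ nor $p_i'$.* The segment has absolute slope at most $H/(L-2)<\frac13$. So it meets the line $x=iL-2$ at a height in $(3i+1,H)$. It crosses $W_{i-1}$ there, and $(*)$ applies.

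2. *A modem $q$ in a zone after $i$ lights $p_i'$ only if $q\in W_i$.* Otherwise $x(q)>iL$, so the segment crosses $W_i$ next to $p_i'$, and $(*)$ applies.

3. *A modem $q$ in a zone after $i$ lights $p_i$ only if $q\in F_i$.* The segment from $p_i$ first crosses the right wall of $B_i$, below $F_i$. Like all of $P$, it stays on or above the line through the lower right corners of $B_1,\dots,B_t$. This line passes through the right end of $F_i$. So the segment meets $F_i$, which is a second crossing unless $q\in F_i$.

The sets $F_i$ and $W_i$ are disjoint and do not extend beyond zone $i+1$. Hence, if zone $i$ contains no modem, then $i<t$ and zone $i+1$ contains at least two. So there are at least $t$ modems. This completes the proof of Theorem 2. ∎

## References

[1] O. Aichholzer, R. Fabila-Monroy, D. Flores-Peñaloza, T. Hackl, J. Urrutia and B. Vogtenhuber. Modem illumination of monotone polygons. *Computational Geometry* 68 (2018), 101–118. arXiv:1503.05062.

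[2] O. Aichholzer, R. Fabila-Monroy, D. Flores-Peñaloza, T. Hackl, C. Huemer, J. Urrutia and B. Vogtenhuber. Modem illumination of monotone polygons. *European Workshop on Computational Geometry (EuroCG)*, 2009.

[3] S. Cannon, T. G. Fai, J. Iwerks, U. Leopold and C. Schmidt. Combinatorics and complexity of guarding polygons with edge and point 2-transmitters. arXiv:1503.05681.

[4] V. Chvátal. A combinatorial theorem in plane geometry. *Journal of Combinatorial Theory, Series B* 18 (1975), 39–41.

[5] F. Duque and C. Hidalgo-Toscano. An upper bound on the $k$-modem illumination problem. arXiv:1410.4099.

[6] S. Fisk. A short proof of Chvátal's watchman theorem. *Journal of Combinatorial Theory, Series B* 24 (1978), 374.
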